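\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\let\subset\subseteq
\def\eps{\varepsilon}
\def\Pr{\mathbf{P}}
\def\Exp{\mathbf{E}}
\def\Var{\mathbf{Var}}
\def\RG{\mathbb{G}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The clique number up to an additive constant]{The clique number of dense inhomogeneous random graphs up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
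\begin{abstract}
Dole\v zal, Hladk\'y and M\'ath\'e proved that if a graphon $W$ is bounded away from $0$, then the clique number of $\RG(n,W)$ is $(\kappa(W)+o(1))\log n$. We show that whenever $\kappa(W)$ is finite, the clique number is concentrated on $r(W)+1$ consecutive values, where $r(W)$ is an explicit integer. We locate these values and show that their number cannot be lowered in general. If $W$ is also bounded away from $1$, we obtain two-point concentration and the limit law, which answers a question of the same authors. Finally, we drop the lower bound on $W$. For every graphon with $r(W)<\infty$, the clique number differs from a first-moment quantity by an error with exponential tails, uniformly in $n$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\omega(G)$ denote the clique number of a graph $G$. For fixed $p\in(0,1)$, the clique number of the Erd\H os--R\'enyi graph $\RG(n,p)$ is understood at two levels of precision, by work of Matula~\cite{Mat}, Grimmett and McDiarmid~\cite{GM}, and Bollob\'as and Erd\H os~\cite{BE}. Asymptotically almost surely (a.a.s.) it is $(2+o(1))\log n/\log(1/p)$. Much more precisely, it a.a.s.\ equals one of two consecutive integers.

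We study the inhomogeneous model of Lov\'asz and Szegedy~\cite{LS}. A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$, where without loss of generality $\Omega=[0,1)$ with Lebesgue measure. The graph $\RG(n,W)$ has vertex set $[n]$. Its vertices receive independent uniform labels $x_1,\dots,x_n\in\Omega$, and then each pair $ij$ becomes an edge independently with probability $W(x_i,x_j)$. Define $\kappa(W)$ by
\begin{equation}\label{eq:kappa}
\frac2{\kappa(W)}=\inf_h\int_{\Omega^2}h(x)h(y)\log\frac1{W(x,y)}\,dx\,dy\;,
\end{equation}
where $h$ runs over the probability densities on $\Omega$. The first level of precision was reached in the following theorem.

\begin{theorem}[Dole\v zal, Hladk\'y, M\'ath\'e~\cite{DHM}]\label{thm:DHM}
If $\essinf W>0$, then $\omega(\RG(n,W))/\log n$ converges in probability to $\kappa(W)\in(0,\infty]$.
\end{theorem}

This paper is about the second level. In \cite[Section~9.1]{DHM} the question is raised whether two-point concentration holds when $0<\essinf W\le\esssup W<1$. We prove that it does. We then determine what happens when either bound on $W$ is removed. Two examples indicate what to expect.

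\begin{example}\label{ex:join}
Split $\Omega$ into $r$ equal intervals. Let $W$ be $p\in(0,1)$ inside each interval and $1$ between different intervals. Given the sizes of the classes, $\omega(\RG(n,W))$ is a sum of $r$ independent Erd\H os--R\'enyi clique numbers. If all of them hesitate between two values at once, the sum has $r+1$ likely values.
\end{example}

\begin{example}\label{ex:wild}
By \cite[Proposition~2.1]{DHM} there is a graphon $U$ for which $\omega(\RG(n,U))$ is a.a.s.\ $o(\log n)$ along one subsequence and $n^{1-o(1)}$ along another. For $W=U/2$, the ratio $\omega(\RG(n,W))/\log n$ tends to $0$ along the first and to $2/\log2$ along the second. So without a lower bound on $W$, no constant can take the place of $\kappa(W)$.
\end{example}

\subsection{Related literature}
The closest result is due to Bogerd, Castro and van der Hofstad~\cite{BCH}. They proved two-point concentration for rank-one models, in which an edge probability is a product of two vertex weights bounded away from $1$. Their theorem also covers sparse graphs. For general graphons, the best concentration known to us comes from Talagrand's inequality, as in \cite[Theorem~2.2]{DHM}. It gives a window of order $\sqrt{\Exp[\omega]}$. McKinley~\cite{McK} studied graphons that approach $1$ on the diagonal and have polynomially large cliques. Large independent sets in block models enter the work of Martinsson, Panagiotou, Su and Truji\'c~\cite{MPST} and of Isaev and Kang~\cite{IK} on the chromatic number.

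Our proofs use spread measures, which go back to Talagrand~\cite{Tal} and are central to \cite{ALWZ,FKNP}. Their relation to the second moment method is explained by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}. The general theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} loses a logarithmic factor, which we cannot afford. Carenini~\cite{Car} avoids this loss, in a different setting, for sets whose elements can be ordered with geometrically decaying marginals. Our Lemma~\ref{lem:order} produces an ordering in a similar spirit.

\section{Our contribution}
For $x\in\Omega^k$ write $W[x]=\prod_{i<j}W(x_i,x_j)$. Put $t_k=t_k(W)=\int_{\Omega^k}W[x]\,dx$, so that $m_k=\binom nk t_k$ is the expected number of $k$-cliques in $\RG(n,W)$. We begin with the answer to the question from~\cite{DHM}.

\begin{theorem}\label{thm:two}
Suppose that $0<\essinf W\le\esssup W<1$. Let $k_0=k_0(n)$ be the largest $k$ with $m_k\ge n^{-1/2}$. Then
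\[
\Pr[\omega(\RG(n,W))=k_0-1]=e^{-m_{k_0}}+o(1)\quad\text{and}\quad
\Pr[\omega(\RG(n,W))=k_0]=1-e^{-m_{k_0}}+o(1)\;.
\]
\end{theorem}

The proof is given in Section~\ref{sec:two}. It does not use Theorem~\ref{thm:DHM}.

To go further we need two parameters. The first governs the size of the fluctuations:
\[
r(W)=\sup\Big\{r\in\mathbb N:\ \esssup_{x\in\Omega^r}W[x]=1\Big\}\;.
\]
Thus $r(W)\ge1$, with equality exactly when $\esssup W<1$. In Example~\ref{ex:join} we have $r(W)=r$.

\begin{fact}\label{fact:r}
Suppose that $c=\essinf W>0$. Then $r(W)$ is finite if and only if $\kappa(W)$ is finite, and in that case $r(W)\le\frac12\kappa(W)\log(1/c)$.
\end{fact}

The second parameter gives the location.

\begin{definition}\label{def:adm}
Let $M\ge1$. An integer $k\in[n]$ is \emph{$(n,M)$-admissible} for $W$ if there is a symmetric probability density $h$ on $\Omega^k$ whose $\ell$-dimensional marginals $h_\ell$ satisfy
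\begin{equation}\label{eq:adm}
\binom k\ell h_\ell(x)\le M\binom n\ell W[x]\qquad\text{for all $\ell\in[k]$ and almost all $x\in\Omega^\ell$.}
\end{equation}
The largest $(n,M)$-admissible integer is denoted by $k_M(n,W)$.
\end{definition}

These are first-moment conditions. If $h$ is the law of the labels of a $k$-clique, then~\eqref{eq:adm} says that no kind of subclique is used more than $M$ times as often as the random graph is expected to supply it. This is a finite-$n$ counterpart of the admissibility of all subhistograms in \cite[Section~6.2]{DHM}.

Our main result has exactly the hypotheses of the finite case of Theorem~\ref{thm:DHM}.

\begin{theorem}\label{thm:main}
Suppose that $\essinf W>0$ and $\kappa(W)<\infty$. Let $k=k_{\log n}(n,W)$. Then $k=(\kappa(W)+o(1))\log n$, and a.a.s.
\[
k-r(W)\le\omega(\RG(n,W))\le k\;.
\]
\end{theorem}

The proof is given in Section~\ref{sec:main}. The next theorem assumes no lower bound on $W$. In particular, it applies to every graphon with $\esssup W<1$.

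\begin{theorem}\label{thm:tight}
Suppose that $r=r(W)<\infty$, and let $\beta=1-\esssup_{x\in\Omega^{r+1}}W[x]$. There is $C=C(r,\beta)$ such that for all $n$ and all $L\ge1$,
\[
\Pr\big[\,|\omega(\RG(n,W))-k_1(n,W)|>CL\,\big]\le2e^{-L}\;.
\]
\end{theorem}

We prove it in Section~\ref{sec:tight}, using tools from Section~\ref{sec:tools}. The same proof covers random subgraphs of arbitrary host graphs.

\begin{theorem}\label{thm:host}
For every $p<1$ there is $C$ such that $\Var[\omega(G)]\le C$ for every finite random graph $G$ whose edges are independent and have probabilities at most $p$.
\end{theorem}

The constructions in Section~\ref{sec:examples} show in what sense these results are best possible. We say that the clique number of $W$ is \emph{tight} if $\omega(\RG(n,W))-c_n$ is bounded in probability for some deterministic sequence $(c_n)$.

\begin{proposition}\label{prop:sharp}\leavevmode
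\begin{enumerate}
\item[(i)] For every $r$, the graphon of Example~\ref{ex:join} satisfies $r(W)=\frac12\kappa(W)\log(1/p)=r$. Along a subsequence, a shift of its clique number converges in distribution to $\mathrm{Bin}(r,\frac12)$.
\item[(ii)] There is a graphon $W\le\frac12$ whose clique number is not a.a.s.\ concentrated on any bounded number of values.
\item[(iii)] If $r(W)=\infty$, then the clique number of some graphon $W'\le W$ is not tight.
\end{enumerate}
\end{proposition}

So Theorem~\ref{thm:main} needs $r(W)+1$ values, and it fails without a lower bound on $W$. Theorem~\ref{thm:tight} and part~(iii) give a characterization.

\begin{corollary}
The clique numbers of all graphons $W'\le W$ are tight if and only if $r(W)<\infty$.
\end{corollary}

\section{Preliminaries}
\subsection{Notation}
Logarithms are natural. In a graph, $e(S)$ is the number of edges inside $S$, and $e(S,T)$ is the number of edges between disjoint sets $S$ and $T$. By Tur\'an's theorem, in a graph with independence number at most $r$ we have
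\begin{equation}\label{eq:turan}
e(S)\ge|S|^2/(4r)\qquad\text{whenever }|S|\ge2r\;.
\end{equation}
A \emph{transversal} of a family of sets is a set that meets each of its members.

\subsection{Finite models and spread sets}
A \emph{finite model} consists of a set $V=[n]\times[N]$ and numbers $p_{uv}=p_{vu}\in[0,1]$ for distinct $u,v\in V$. We call $i$ the \emph{index} and $a$ the \emph{label} of $(i,a)\in V$. We require $p_{uv}=0$ when $u$ and $v$ have the same index. In the associated random graph $G$, each $i\in[n]$ receives an independent uniform label $a_i\in[N]$. Each pair $ij$ is then an edge independently with probability $p_{(i,a_i)(j,a_j)}$.

A set $S\subset V$ is \emph{present} if $a_i=a$ for all $(i,a)\in S$ and the indices of $S$ form a clique. This has probability
\[
\mu(S)=N^{-|S|}\prod_{\{u,v\}\subset S}p_{uv}\;.
\]
A random set $K\subset V$ is \emph{$M$-spread} if $\Pr[S\subset K]\le M\mu(S)$ for all $S\subset V$. For a random set $K$ with $\mu(K)>0$ almost surely, put
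\[
\Delta(K)=\sum_{S\ne\emptyset}\frac{\Pr[S\subset K]^2}{\mu(S)}\;.
\]
Here and below, terms with zero numerator are omitted.

\begin{lemma}\label{lem:moments}\leavevmode
\begin{enumerate}
\item[(i)] If $\Pr[\omega(G)\ge k]\ge1/M$, then there is an $M$-spread random $k$-set.
\item[(ii)] If $|K|\ge k$ and $\mu(K)>0$ almost surely, then $\Pr[\omega(G)<k]\le\Delta(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), condition on $\omega(G)\ge k$ and select a present $k$-set by any rule.

For (ii), we weight cliques by their inverse probabilities, as in \cite{DHM,MNSZ}. Let $Y$ be the sum of $\Pr[K=A]/\mu(A)$ over all present sets $A$. Then $\Exp[Y]=1$. Two sets $A,A'$ are both present with probability $0$ or $\mu(A)\mu(A')/\mu(A\cap A')$. Hence, for an independent copy $K'$ of $K$, we have $\Exp[Y^2]\le\Exp[1/\mu(K\cap K')]\le1+\Delta(K)$. Now apply Chebyshev's inequality.
\end{proof}

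\subsection{From graphons to finite models}
Let $N$ be a power of $2$, and cut $\Omega$ into $N$ equal intervals. Products of these intervals are called \emph{cells}. If $\essinf W=0$, let $W_N$ be obtained by averaging $W$ over each cell of $\Omega^2$. If $\essinf W>0$, let $F_N$ be obtained by averaging $\log(1/W)$ over each cell, and put $W_N=e^{-F_N}$. In both cases $W_N\to W$ almost everywhere and in $L^1$, by martingale convergence. Thus for fixed $n$ and $k$, as $N\to\infty$,
\begin{equation}\label{eq:TV}
\RG(n,W_N)\to\RG(n,W)\text{ in total variation,}\qquad t_k(W_N)\to t_k(W)\;.
\end{equation}
The graph $\RG(n,W_N)$ comes from a finite model whose labels are the $N$ intervals. We call it the \emph{$N$-model}.

Suppose that $r=r(W)<\infty$. Let $\beta>0$ be as in Theorem~\ref{thm:tight}, and put $\gamma=\beta/\binom{r+1}2$. Then $\sum_{i<j}(1-W(x_i,x_j))\ge\beta$ almost everywhere on $\Omega^{r+1}$. Average this over a cell, and use that a geometric mean is at most the arithmetic mean. We get that
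\begin{equation}\label{eq:gap}
\text{among any $r+1$ labels, with repetitions allowed, some two have $W_N\le e^{-\gamma}$.}
\end{equation}

\begin{lemma}\label{lem:transfer}
Fix $n$, $k$ and $M$.
\begin{enumerate}
\item[(i)] If $k$ is $(n,M)$-admissible for $W$, then for all large $N$ the $N$-model has a $2M$-spread random $k$-set.
\item[(ii)] If for all large $N$ the $N$-model has an $M$-spread random $k$-set, then $k$ is $(n,M)$-admissible for $W$.
\item[(iii)] $\Pr[\omega(\RG(n,W))>k_M(n,W)]\le1/M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $h$ satisfy~\eqref{eq:adm}, and let $U=\min(W,W_N)$. Put $h'(x)=h(x)U[x]/W[x]$, with $0/0=0$. Then $\int(h-h')\le M\binom nk\int(W[x]-U[x])\to0$. Also $h'_\ell(x)\le h_\ell(x)U[x]/W[x]$ on $\Omega^\ell$. So for large $N$, the normalization of $h'$ satisfies~\eqref{eq:adm} with $W_N$ and $2M$. Sample $k$ points from this density. Take their intervals as labels, and give them uniformly random distinct indices. The resulting set is $2M$-spread.

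(ii) Order the spread set uniformly at random, and replace each label by a uniform point of its interval. The resulting density $h^N$ is symmetric and constant on cells. Summing the spread condition over all choices of indices shows that $h^N$ satisfies~\eqref{eq:adm} for $W_N$. In particular $h^N\le M\binom nk$. A weak subsequential limit in $L^2$ satisfies~\eqref{eq:adm} for $W$.

(iii) Otherwise \eqref{eq:TV}, Lemma~\ref{lem:moments}(i) and part (ii) make $k_M(n,W)+1$ admissible.
\end{proof}

\subsection{Energy}\label{ssec:energy}
In this subsection $\essinf W=e^{-b}>0$ and $\lambda=2/\kappa(W)$. We work in the $N$-model. For $u,v\in V$, possibly equal, let $F(u,v)\in[0,b]$ be the value of $F_N$ at their labels. Put
\[
F(S,T)=\sum_{u\in S,\,v\in T}F(u,v)\;,\qquad F(S)=\sum_{\{u,v\}\subset S,\,u\ne v}F(u,v)\;.
\]
We also write $F(x,T)$ when $x$ is a single element or a label. If the indices in $S$ are distinct, then $\mu(S)=N^{-|S|}e^{-F(S)}$. Testing~\eqref{eq:kappa} on step functions gives
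\begin{equation}\label{eq:quad}
\sum_{u,v}w_uw_vF(u,v)\ge\lambda\Big(\sum_uw_u\Big)^2\qquad\text{for all }w:V\to[0,\infty)\;.
\end{equation}
Hence every $k$-set $K$ has $F(K)\ge(\lambda k^2-bk)/2$. By~\eqref{eq:TV},
\begin{equation}\label{eq:tk}
t_k\le\exp\big(-(\lambda k^2-bk)/2\big)\;.
\end{equation}

\begin{proof}[Proof of Fact~\ref{fact:r}]
Let $r\le r(W)$ be an integer and let $\eps>0$. Since $W_N\to W$ almost everywhere, for large $N$ there are $r$ labels with $F_N<\eps$ on each pair. By~\eqref{eq:quad}, $\lambda r^2\le br+\eps r^2$. Thus $\lambda r\le b$, which is the claimed bound. Conversely, suppose that $r=r(W)<\infty$. Then $\sum_{i<j}\log(1/W(x_i,x_j))\ge\beta$ almost everywhere on $\Omega^{r+1}$. Integrating against $\prod_i h(x_i)$ gives $\lambda\ge\gamma>0$.
\end{proof}

Call a $k$-set $K\subset V$ \emph{light} if $F(K)\le k\log n$. We have
\begin{equation}\label{eq:nonlight}
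\sum_{|K|=k,\ K\text{ not light}}\mu(K)\le\binom nk n^{-k}\le\frac1{k!}\;.
\end{equation}

\begin{lemma}\label{lem:energy}
Suppose that $\kappa(W)<\infty$ and $k=(\kappa(W)+o(1))\log n$. Every $k$-set $K$ has $F(K)\ge k\log n-o(k^2)$. If $K$ is light, then
\begin{enumerate}
\item[(a)] $F(v,K)\ge(2-o(1))\log n$ for every $v\in V$;
\item[(b)] $\sum_{v\in K}|F(v,K)-2\log n|=o(k^2)$;
\item[(c)] $F(S)=|S|\log n-\frac12F(S,K\setminus S)+o(k^2)$ for every $S\subset K$.
\end{enumerate}
The error terms are uniform in $N$, $K$, $v$ and $S$.
\end{lemma}
\begin{proof}
We have $\lambda k=(2+o(1))\log n$, which gives the first assertion. A light set has $F(K,K)\le(\lambda+\eps)k^2$ for some positive $\eps=\eps(n)\to0$. Apply~\eqref{eq:quad} to the indicator of $K$ with an additional weight $t=\sqrt\eps\,k$ on $v$. This gives
\[
(\lambda+\eps)k^2+2tF(v,K)+bt^2\ge\lambda(k+t)^2\;.
\]
So $F(v,K)\ge\lambda k-(1+b)\sqrt\eps\,k$, which is (a). The average of $F(v,K)$ over $v\in K$ is at most $(\lambda+\eps)k$, so (b) follows from (a). Finally, (c) follows from (b) and the identity $F(S,K)=2F(S)+F(S,K\setminus S)+O(k)$.
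\end{proof}

\section{Two-point concentration: Proof of Theorem~\ref{thm:two}}\label{sec:two}
We use the notation of Section~\ref{ssec:energy}, and write $\esssup W=e^{-a}$, where $a>0$. The key point is that the ratios of consecutive clique densities behave regularly, however irregular $W$ is.

\begin{lemma}\label{lem:ratio}
We have $t_{k+1}/t_k=e^{-\lambda k+o(k)}$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Let $\eps>0$. By truncation, there is a bounded density $h$ for which the integral in~\eqref{eq:kappa} is at most $\lambda+\eps$. Jensen's inequality gives
\[
t_k\ge\|h\|_\infty^{-k}\int W[x]\prod_ih(x_i)\,dx\ge\|h\|_\infty^{-k}e^{-(\lambda+\eps)\binom k2}\;.
\]
Together with~\eqref{eq:tk}, this shows that $\log t_k=-\lambda k^2/2+o(k^2)$.

For $x\in\Omega^{k-1}$ let $q(x)=\int\prod_iW(x_i,y)\,dy$. Bound one edge of a $(k+1)$-clique from below by $e^{-b}$ and apply the Cauchy--Schwarz inequality:
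\[
t_{k+1}\ge e^{-b}\int W[x]q(x)^2\,dx\ge e^{-b}\,t_k^2/t_{k-1}\;.
\]
So the sequence $g_k=\log t_k+b\binom k2$ is convex, and $g_k=(b-\lambda)k^2/2+o(k^2)$. The difference $g_{k+1}-g_k$ lies between the slopes of the chords over $[(1-\eps)k,k]$ and $[k,(1+\eps)k]$. Letting $\eps\to0$ gives $g_{k+1}-g_k=(b-\lambda)k+o(k)$.
\end{proof}

\begin{lemma}\label{lem:poisson}
If $k=(\kappa(W)+o(1))\log n$, then $\Pr[\omega(\RG(n,W))<k]=e^{-m_k}+o(1)$.
\end{lemma}
\begin{proof}
We work in the $N$-model. Here $N=N(n)$ is so large that the total variation distance in~\eqref{eq:TV} is at most $1/n$, and $t_j(W_N)=(1\pm1/n)t_j$ for all $j\le n$. For $A\in\binom{[n]}k$, let $X_A$ indicate that $A$ is a clique which, with its labels, is light. Let $X=\sum_AX_A$. By~\eqref{eq:nonlight}, $\Exp[X]=(1+o(1))m_k+o(1)$, and it suffices to estimate $\Pr[X=0]$. Put
\[
b_1=\sum_{A\cap A'\ne\emptyset}\Exp[X_A]\Exp[X_{A'}]\le\frac{k^2}n\Exp[X]^2\;,\qquad
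b_2=\sum_{A\cap A'\ne\emptyset,\ A\ne A'}\Exp[X_AX_{A'}]\;.
\]

Condition on a particular light $k$-set being present. Fix a subset $S$ of it of size $\ell\in[k-1]$, and let $j=k-\ell$. The expected number of present light $k$-sets that meet it exactly in $S$ is at most
\[
\Sigma_S=\sum_T\mu(T)e^{-F(S,T)}\;,
\]
where $T$ runs over the $j$-sets for which $S\cup T$ is a light $k$-set with distinct indices. Fix $\theta\in(0,\frac12)$ with $b\theta k\le\frac18\log n$. There are three cases.
\begin{itemize}
\item Suppose that $\ell\le\theta k$. Lemma~\ref{lem:energy}(a) gives $F(S,T)\ge\frac74\ell\log n$. By Lemma~\ref{lem:ratio}, $m_i/m_{i+1}\le n^{1+o(1)}$ uniformly for $k/2\le i<k$. Hence $\Sigma_S\le2m_{k-\ell}n^{-7\ell/4}\le m_kn^{-\ell/2}$.
\item Suppose that $j\le\theta k$. In the same way $F(S,T)\ge\frac74j\log n$, so $\Sigma_S\le n^jn^{-7j/4}\le n^{-j/2}$.
\item Otherwise $F(S,T)\ge a\theta^2k^2$. Lemma~\ref{lem:energy} gives $F(S\cup T)-F(S)\ge j\log n+a\theta^2k^2/3$. Hence $\Sigma_S\le e^{-a\theta^2k^2/3}$.
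\end{itemize}
Summing over $S$, we obtain $b_2\le\Exp[X](m_k+1)n^{-1/3}$.

Each $X_A$ is independent of the family $(X_{A'}:A'\cap A=\emptyset)$. In this situation the Chen--Stein bound \cite[Theorem~1]{AGG} states that $|\Pr[X=0]-e^{-\Exp[X]}|\le b_1+b_2$. This proves the lemma when $m_k\le\log n$. When $m_k>\log n$, Chebyshev's inequality gives $\Pr[X=0]\le(\Exp[X]+b_2)/\Exp[X]^2=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Since $\log t_k=-\lambda k^2/2+o(k^2)$, we have $k_0=(\kappa(W)+o(1))\log n$. By Lemma~\ref{lem:ratio}, $m_{k_0-1}=n^{1+o(1)}m_{k_0}\to\infty$. By definition, $m_{k_0+1}\to0$. Apply Lemma~\ref{lem:poisson} to $k_0-1$, $k_0$ and $k_0+1$.
\end{proof}

\section{Constructions: Proof of Proposition~\ref{prop:sharp}}\label{sec:examples}
(i) The infimum in~\eqref{eq:kappa} is attained by giving the $r$ intervals equal mass, so $2/\kappa(W)=\log(1/p)/r$. For large $k$, let $n'$ be least with $\binom{n'}kp^{\binom k2}\ge\log2$, and let $n=rn'$. A.a.s.\ each class has $n'\pm n^{2/3}$ vertices. For such sizes, the expected number of $k$-cliques in a class is $\log2+o(1)$. By Theorem~\ref{thm:two}, each class has clique number $k-1$ or $k$, each with probability $\frac12+o(1)$. The classes are independent given their sizes. So $\omega(\RG(n,W))-r(k-1)$ converges to $\mathrm{Bin}(r,\frac12)$.

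\medskip
(ii) Partition $\Omega$ into groups, the $j$-th of which consists of $j$ parts of measure $\alpha_j>0$ each. Let $W$ be $0$ inside each part and $\frac12$ between any two different parts. Consider $n=\lfloor1/(j\alpha_j)\rfloor$ as $j\to\infty$. The number $Z$ of vertices in the $j$-th group is asymptotically Poisson with mean $1$, and a.a.s.\ these vertices lie in different parts.

Let $\alpha_j$ decrease fast enough. Then a.a.s.\ the later groups receive no vertex. Moreover, the $\binom j2$ earlier parts receive so many vertices that a.a.s.\ a largest clique of the $j$-th group extends greedily by one vertex from each of them. So $\omega(\RG(n,W))-\binom j2$ converges in distribution to $\omega(\RG(\mathrm{Po}(1),\frac12))$. This law has infinite support.

\medskip
(iii) Let $j$ run through $2,2^4,2^{16},\dots$, each term being the fourth power of the previous one. Since $r(W)=\infty$, there are $j^3$ distinct points such that each pair is a Lebesgue point of $W$ with value greater than $1-j^{-3}$. Surround them by disjoint intervals of a common length $\alpha_j$, and call these intervals the $j$-th group. Put $n_j=\lfloor1/(j^2\alpha_j)\rfloor$. We choose the lengths successively, so small that
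\begin{itemize}
\item $W$ has average at least $1-j^{-3}$ between any two intervals of the $j$-th group;
\item $j^3\alpha_j\to0$, and the groups after the $j$-th have total measure $o(1/n_j)$.
\end{itemize}
Almost every point lies in finitely many groups, and we assign it to the last one, if there is any. Let $W'=W$ on pairs of points that are assigned to the same group and lie in different intervals of it. Let $W'=0$ elsewhere.

In $\RG(n_j,W')$ the later groups are a.a.s.\ empty. The earlier groups contain no clique larger than $j^{3/4}$. The number $Z$ of vertices in the $j$-th group is binomial, with mean and variance $(1+o(1))j$. The expected number of pairs of them that share an interval, or are nonadjacent in $\RG(n_j,W)$, is $O(1/j)$. Hence a.a.s.\ $\omega(\RG(n_j,W'))=Z$, which fluctuates on the scale $\sqrt j$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We first describe the plan. We start from a spread random $k$-set $K$ and modify it until Lemma~\ref{lem:moments}(ii) applies. Two kinds of subsets can make $\Delta(K)$ large. The first are small sets of rare vertices. We remove these and replace them by common ones. The second are sets that are almost uncoupled from the rest of $K$, as in Example~\ref{ex:join}. These are close to unions of at most $r(W)$ parts, and neutralizing them costs at most one vertex per part.

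\subsection{Upper bound and set-up}
The bound $\omega(\RG(n,W))\le k$ holds a.a.s.\ by Lemma~\ref{lem:transfer}(iii). With Theorem~\ref{thm:DHM}, it gives $k\ge(\kappa(W)-o(1))\log n$. Integrating~\eqref{eq:adm} for $\ell=k$ gives $m_k\log n\ge1$, so~\eqref{eq:tk} yields $k\le(\kappa(W)+o(1))\log n$. In particular, Lemma~\ref{lem:energy} applies.

Let $r=r(W)$, which is finite by Fact~\ref{fact:r}, and let $\gamma$ be as in~\eqref{eq:gap}. Constants implicit in $O(\cdot)$ depend only on $W$. Fix $\delta>0$ sufficiently small in terms of $W$. Then fix $\theta$, $\sigma$, $\xi>0$, in this order, so that for large $n$
\begin{equation}\label{eq:constants}
\begin{gathered}
b\theta k\le\tfrac\delta2\log n\;,\qquad 2r\sigma<\theta\;,\qquad\sum_{j\le r\sigma k}\binom kj\le n^{\delta/2}\;,\\
r\xi<\gamma\sigma^2\;,\qquad r\xi k\le\tfrac14\sigma\delta\log n\;.
\end{gathered}
\end{equation}
We work in the $N$-model. Here $N=N(n)$ is so large that the distance in~\eqref{eq:TV} is at most $1/n$ and Lemma~\ref{lem:transfer}(i) provides a $(2\log n)$-spread random $k$-set $K$. It suffices to construct a random set $K^*$ with distinct indices, $|K^*|\ge k-r$ and $\Delta(K^*)=o(1)$.

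For disjoint $T,A\subset K$, let $Q(T,A)$ be the set of labels $x$ with
\[
F(x,K\setminus T)\le(2+\delta)\log n\qquad\text{and}\qquad F(x,A)\le\delta\log n\;.
\]
Call $K$ \emph{degenerate} if there are such $T$ and $A$ with $|T|=\lceil\sigma k/2\rceil$ and $|Q(T,A)|<n^{-\delta}N$, for which all labels of $T$ lie in $Q(T,A)$. The set $Q(T,A)$ does not depend on the labels of $T$. Choosing those labels last, we see that at most $\binom nk3^kN^kn^{-\delta\sigma k/2}$ sets with distinct indices are degenerate. Each has $\mu(K)\le(nN)^{-k}e^{o(k^2)}$ by Lemma~\ref{lem:energy}. So a.a.s.\ $K$ is not degenerate, and by~\eqref{eq:nonlight} it is a.a.s.\ light.

Condition on these two properties. Then $K$ is $M$-spread with $M=4\log n$. Summing over the at most $(nN)^{k-|S|}$ supersets of size $k$ of a set $S$ gives
\begin{equation}\label{eq:flat}
\Pr[S\subset K]\le(nN)^{-|S|}e^{o(k^2)}\;.
\end{equation}

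\subsection{Rare vertices}
Fix a set $B\subset V$ that maximizes $\Pr[B\subset K](n^\delta N)^{|B|}$. This is the usual passage to a link, as in~\cite{ALWZ}. The empty set shows that the maximum is at least $1$. So~\eqref{eq:flat} gives $|B|=o(k)$. Write $\Pr_B$ for probability conditioned on $B\subset K$. For $S\subset V\setminus B$ we have
\begin{align}
\Pr_B[S\subset K]&\le(n^\delta N)^{-|S|}\;,\label{eq:B1}\\
\Pr_B[S\subset K]&\le(nN)^{-|S|}e^{o(k^2)}\;,\label{eq:B2}\\
\Pr_B[S\subset K]&\le Mn^{\delta|B|}\mu(S)e^{-F(S,B)}\;.\label{eq:B3}
\end{align}
The first bound is the maximality of $B$. The other two follow from $\Pr[B\subset K]\ge(n^\delta N)^{-|B|}$, combined with~\eqref{eq:flat} and with spreadness, respectively. From now on $K$ is sampled according to $\Pr_B$.

\subsection{The parts of $K$}
We decompose $K$ in the manner of the robust components of K\"uhn, Lo, Osthus and Staden~\cite{KLOS}. Start with the single part $K$. As long as some part can be split into two sets $X,Y$ of size at least $\sigma k$ with $F(X,Y)\le\xi k^2$, split it.

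Suppose that we reached $r+1$ parts. Applying~\eqref{eq:gap} to one random element of each part shows that the sum of $F$ over pairs in different parts is at least $\gamma\sigma^2k^2$. But this sum is at most $r\xi k^2$, contrary to~\eqref{eq:constants}. So we end with parts $K_1,\dots,K_m$, where $m\le r$ and $|K_i|\ge\sigma k$. No part can be split further. Hence for every $S\subset K$,
\begin{equation}\label{eq:union}
F(S,K\setminus S)\le\xi k^2\quad\Longrightarrow\quad\Big|S\,\triangle\bigcup_{i\in I}K_i\Big|\le r\sigma k\ \text{ for some }I\subset[m]\;.
\end{equation}

Call $v\in K_i\setminus B$ \emph{regular} if $F(v,K)\le(2+\delta)\log n$ and $F(v,K\setminus K_i)\le\delta\log n$. By Lemma~\ref{lem:energy}(a), such a vertex has $F(v,K_i)\ge(2-2\delta)\log n$. The first condition fails for $o(k)$ vertices, by Lemma~\ref{lem:energy}(b). The second fails for at most $r\xi k^2/(\delta\log n)\le\sigma k/4$ vertices of $K_i$. So $K_i$ contains a set $T_i$ of $\lceil\sigma k/2\rceil$ regular vertices.

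Let $Q_i=Q(T_i,K\setminus K_i)$. Since $K$ is not degenerate, $|Q_i|\ge n^{-\delta}N$. Every $x\in Q_i$ satisfies
\begin{equation}\label{eq:clone}
F(x,K)\le(2+2\delta)\log n\qquad\text{and}\qquad F(x,K\setminus K_i)\le\delta\log n\;.
\end{equation}

\subsection{The set $K^*$}
Put $q=|B|+1$, and
\[
d=1+\Big\lfloor\frac{|B|}{2r}\Big\rfloor\;,\qquad g_i=\frac{F(B,K_i)}{\log n}\;,\qquad z_i=\Big\lceil g_i-\frac1{4r}\Big\rceil\;.
\]
These numbers are nonnegative and of order $O(q)=o(k)$. Since $q\le2rd$, we have
\begin{equation}\label{eq:margin}
z_i-g_i-d\le-\frac1{4r}-(d-1)\le-\frac d{4r}\le-\frac q{8r^2}\;.
\end{equation}
For each $i$, choose a set $R_i\subset T_i$ of size $d$, and create $z_i$ new vertices \emph{of type $i$}. Their labels are independent and uniform in $Q_i$. The indices of all new vertices are drawn uniformly without replacement from those not used by $K$. Let $Z$ be the set of new vertices, and define
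\[
K^*=\big(K\setminus(B\cup R_1\cup\dots\cup R_m)\big)\cup Z\;.
\]
By Lemma~\ref{lem:energy}(a), $\sum_ig_i\ge(2-o(1))|B|$. Therefore
\[
|K^*|\ge k-|B|-\big(r+\tfrac12|B|\big)+(2-o(1))|B|-\tfrac14>k-r-1\;,
\]
so $|K^*|\ge k-r$. Also $|K^*|\le2k$.

Generate the new vertices one at a time. Each equals a prescribed element of $V$ with conditional probability at most $2/(n^{1-\delta}N)$. Since $|Z|\le k$, for every $T\subset V$ we get
\begin{equation}\label{eq:Z}
\Pr_B[T\subset Z\mid K]\le(n^{1-2\delta}N)^{-|T|}\;.
\end{equation}

\subsection{The second moment}
Let $\rho(S)=\Pr_B[S\subset K^*]$. Then $\Delta(K^*)$ is the expectation of
\begin{equation}\label{eq:sum}
\sum_{\emptyset\ne S\subset K^*}\frac{\rho(S)}{\mu(S)}\;.
\end{equation}
We show that this sum is $o(1)$ uniformly over all outcomes. To bound $\rho(S)$, we always split the event $S\subset K^*$ according to $T=S\cap Z$. Note that $|T|=O(q)$.

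Call $S$ \emph{small} if $|S|\le\theta k$. By \eqref{eq:B1} and \eqref{eq:Z}, $\rho(S)\le2^{|S|}(n^\delta N)^{-|S|}$. For small $S\subset K^*$, \eqref{eq:constants} gives $\mu(S)\ge(n^{\delta/2}N)^{-|S|}$. So small sets contribute at most $\sum_{\ell\ge1}(4kn^{-\delta/2})^\ell=o(1)$ to~\eqref{eq:sum}.

Call $S$ \emph{cheap} if $F(S)\le|S|\log n-\xi k^2/4$. By \eqref{eq:B2} and \eqref{eq:Z}, $\rho(S)\le(nN)^{-|S|}e^{o(k^2)}$. So cheap sets contribute at most $4^ke^{-\xi k^2/4+o(k^2)}=o(1)$.

Call the remaining sets \emph{critical}. Consider an outcome and a critical set $S\subset K^*$. Let $T=S\cap Z$ and $S_0=S\setminus T$. As $|T|=o(k)$, we have $F(S_0)\ge|S_0|\log n-\xi k^2/3$. So $F(S_0,K\setminus S_0)\le\xi k^2$ by Lemma~\ref{lem:energy}(c). Choose a set $I$ for $S_0$ as in~\eqref{eq:union}, by some fixed rule. It is nonempty because $S$ is not small. It also follows that $K^*$ has at most $2^r\cdot n^{\delta/2}\cdot2^{|Z|}\le n^\delta$ critical subsets. As $\delta$ is small, the next claim finishes the proof of Theorem~\ref{thm:main}.

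\begin{claim}
Every critical set $S$ satisfies $\rho(S)\le n^{-1/(20r^2)}\mu(S)$.
\end{claim}
\begin{proof}
Fix $S$. Split the event $S\subset K^*$ according to $T$ and to $R=\bigcup_{i\in I}R_i$, and fix a pair $(T,R)$ that occurs. The corresponding event implies $S_0\cup R\subset K$ and $T\subset Z$. We have
\[
\mu(S_0\cup R)\le\mu(S_0)N^{-|R|}e^{-F(S_0,R)}\qquad\text{and}\qquad\mu(S_0)N^{-|T|}\le\mu(S)e^{F(T,S)}\;.
\]
So by \eqref{eq:B3} and \eqref{eq:Z}, the event has probability at most $M\mu(S)(nN)^{-|R|}n^\zeta$, where
\[
\zeta=\delta|B|+|R|-(1-2\delta)|T|+\frac{F(T,S)-F(S_0,R)-F(S_0,B)}{\log n}\;.
\]
The number $\zeta$ depends only on $S$, $T$ and $R$. We may therefore estimate it in any one outcome in which this pair occurs. There \eqref{eq:union} and the bound $br\sigma k\le\frac\delta4\log n$ give
\[
F(S_0,B)\ge\Big(\sum_{i\in I}g_i-\delta|B|\Big)\log n\;,\qquad F(S_0,R)\ge(2-3\delta)|R|\log n\;.
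\]
By~\eqref{eq:clone}, a vertex $v\in T$ of type $i$ has $F(v,S)\le(2+3\delta)\log n$ if $i\in I$, and $F(v,S)\le3\delta\log n$ if $i\notin I$. Vertices of the second kind make a negative contribution to $\zeta$. Using $|R|=d|I|$ and then~\eqref{eq:margin}, we get
\[
\zeta\le\sum_{i\in I}(z_i-g_i-d)+O(\delta q)\le-\frac q{10r^2}\;.
\]
Finally, there are $(2k)^{O(q)}=n^{o(q)}$ choices of $T$, and $\sum_{R\subset V}(nN)^{-|R|}\le e$. The claim follows.
\end{proof}

\section{Tools for the proof of Theorem~\ref{thm:tight}}\label{sec:tools}
Without a lower bound on $W$ we have no analogue of Lemma~\ref{lem:energy}, and obstructions to the second moment can occur at many scales at once. We deal with them in two steps. Lemma~\ref{lem:order} orders a spread set so that its late elements are hard to predict. Only subsets that are dense in an initial segment can then cause trouble. Lemma~\ref{lem:transversal} will show that boundedly many vertices meet all of those that do.

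\subsection{Ordering a spread set}
Let $r\in\mathbb N$ and $\gamma\in(0,1]$. Given a finite model, let $H$ be the graph on $V$ formed by the pairs with $p_{uv}\le e^{-\gamma}$. We speak of an \emph{$(r,\gamma)$-model} if $H$ has independence number at most $r$. Edge counts $e(\cdot)$ refer to $H$. Put
\[
\eta=\frac1{32r}\;,\qquad\mu_0(S)=\mu(S)e^{\gamma e(S)}\;,\qquad\mu_0(T\mid B)=\frac{\mu_0(T\cup B)}{\mu_0(B)}\;,
\]
the last for disjoint $T$ and $B$ with $\mu(B)>0$. Each pair contributes a factor of at most $1$ to $\mu_0$. Hence $\mu_0(T\mid B)$ does not increase when $B$ grows.

The proof of the next lemma iterates a peeling procedure of the kind used by G\"o\"os, Pitassi and Watson~\cite{GPW} and by Kupavskii and Zakharov~\cite{KZ}.

\begin{lemma}\label{lem:order}
Let $L\ge1$, and let $K$ be an $e^L$-spread random $k$-set in an $(r,\gamma)$-model. There is a rule that partitions $K$ into nonempty blocks $D_1,D_2,\dots$ with the following property. Write $B_i=D_1\cup\dots\cup D_i$. If $i\ge0$ and $|B_i|<k$, then for every nonempty $T\subset V\setminus B_i$ and every $j\ge8rL/\gamma$,
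\[
\Pr\big[T\subset D_{i+1},\ |B_{i+1}|=j\ \big|\ D_1,\dots,D_i\big]\le\mu_0(T\mid B_i)\,e^{-4\gamma\eta j|T|}\;.
\]
\end{lemma}
\begin{proof}
Suppose that $D_1,\dots,D_i$ have been defined. Let $\Pr'$ be probability conditioned on their values, and let $B=B_i$. We build a list of candidates $A_1,A_2,\dots$ for the next block. Let $\mathcal E_t$ be the event that $K$ contains none of $A_1,\dots,A_{t-1}$. As long as $\Pr'[\mathcal E_t]>0$, let $A_t$ be a nonempty set $A\subset V\setminus B$ that maximizes
\[
\frac1{|A|}\log\frac{\Pr'[\mathcal E_t,\ A\subset K]}{\mu_0(A\mid B)}
\]
among those with positive numerator. Let $y_t$ be the maximum. No set is listed twice, so the list is finite, and clearly $y_1\ge y_2\ge\dots$. We let $D_{i+1}$ be the first candidate $A_t$ contained in $K$, and call $y_t$ its \emph{slope}. We make three observations.

First, $\Pr'[D_{i+1}=A_t]=\mu_0(A_t\mid B)e^{y_t|A_t|}$.

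Second, compare $A_t$ with $A_t\cup A$, where $A$ is disjoint from $B\cup A_t$. By maximality,
\[
\Pr'[A\subset K\mid D_{i+1}=A_t]\le\mu_0(A\mid B\cup A_t)e^{y_t|A|}\;.
\]
So the slopes of successive blocks do not increase.

Third, for every real $y$,
\begin{equation}\label{eq:slope}
\Pr'[T\subset K,\ D_{i+1}\text{ has slope at most }y]\le\mu_0(T\mid B)e^{y|T|}\;.
\end{equation}
Indeed, this event is contained in $\mathcal E_t\cap\{T\subset K\}$ for the first $t$ with $y_t\le y$.

Now consider possible values of $D_1,\dots,D_{i+1}$ whose union $B'$ has size $j$. Let $y$ be the last slope. By the first two observations, these values have probability at least $\mu_0(B')e^{yj}$. They have probability at most $\Pr[B'\subset K]\le e^L\mu(B')$. By~\eqref{eq:turan},
\[
y\le\frac{L-\gamma e(B')}j\le\frac Lj-\frac{\gamma j}{4r}\le-\frac{\gamma j}{8r}=-4\gamma\eta j\;.
\]
The lemma follows from~\eqref{eq:slope}.
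\end{proof}

\subsection{Families with few crossing edges have small transversals}
The second tool is deterministic.

\begin{lemma}\label{lem:transversal}
For every $r\in\mathbb N$ and $\eta\in(0,1)$ there is $C_0$ such that the following holds for all $\Lambda\ge1$. Let $H$ be a graph on $[k]$ with independence number at most $r$. Let $\mathcal B$ be a family of nonempty sets $S\subset[k]$ with $|S|\ge\eta\max S$. Suppose that for all $s\le k$ and all sequences $S_1,\dots,S_m\in\mathcal B$ of subsets of $[s]$, the sets $I_i=S_1\cap\dots\cap S_i$ satisfy
\begin{equation}\label{eq:cross}
\sum_{i=2}^me(I_{i-1}\setminus S_i,\ S_i\setminus I_{i-1})\le m\Lambda s\;.
\end{equation}
Then $\mathcal B$ has a transversal of size at most $C_0\Lambda$.
\end{lemma}
\begin{proof}
We first treat a single scale.

\begin{claim}\label{cl:scale}
For every $\theta\in(0,1)$ there is $C_1=C_1(r,\theta)$ such that for each $s\le k$, the members of $\mathcal B$ that lie in $[s]$ and have size at least $\theta s$ have a transversal of size at most $t=\lceil C_1\Lambda\rceil$.
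\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:scale}]
Let $C_1$ be large and suppose otherwise. Then $s>t$. For each $t$-set $R\subset[s]$, fix such a member $S_R$ disjoint from $R$. Let $R$ be uniformly random and $S=S_R$. Put
\[
\pi_v=\Pr[v\in S]\qquad\text{and}\qquad a_{uv}=\Pr[u\in S,\ v\notin S]\;.
\]
The set $X=\{v:\pi_v\ge\theta/2\}$ has at least $\theta s/2$ elements.

Orient each edge of $H[X]$ as $u\to v$ with $\pi_u\le\pi_v$. Then $a_{uv}\le a_{vu}$. Apply~\eqref{eq:cross} to two independent copies of $S$ and take expectations. This gives
\[
\sum_{u\to v}a_{uv}^2\le\sum_{u\to v}a_{uv}a_{vu}\le\Lambda s\;.
\]
Let $\eps=\theta/(128r)$. Since $s>C_1\Lambda$, at most $\Lambda s/\eps^2\le|X|^2/(8r)$ arcs have $a_{uv}>\eps$. By~\eqref{eq:turan}, at least $|X|^2/(8r)$ arcs have $a_{uv}\le\eps$. So there are $u\in X$ and a set $J$ with $|J|\ge\theta s/(16r)$ such that $a_{uv}\le\eps$ for all $v\in J$. By Markov's inequality, the probability that $u\in S$ and $|J\setminus S|>|J|/(32r)$ is at most $32r\eps=\theta/4$. Hence
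\begin{equation}\label{eq:J}
\Pr\big[\,|J\setminus S|\le|J|/(32r)\,\big]\ge\theta/4\;.
\end{equation}

We now choose sets $S_1,S_2,\dots$, starting from $I_0=[s]$. Suppose that $|J\cap I_{i-1}|\ge|J|/2$. The variable $|R\cap J\cap I_{i-1}|$ is hypergeometric. Its mean is at least $t|J|/(2s)\ge C_1\theta/(32r)$, and its variance is at most its mean. So it is at least $t|J|/(4s)$ with probability greater than $1-\theta/4$. By~\eqref{eq:J}, there is $R$ such that the sets $S_i=S_R$ and $P_i=(J\cap I_{i-1})\setminus S_i$ satisfy
\[
|J\setminus S_i|\le\frac{|J|}{32r}\qquad\text{and}\qquad|P_i|\ge\frac{t|J|}{4s}\;.
\]
The sets $P_i$ are disjoint subsets of $J$. So the process stops after $m\le4s/t$ steps, and then $P=P_1\cup\dots\cup P_m$ has more than $|J|/2$ elements.

Consider an edge $vw$ inside $P$, with $v\in P_i$, $w\in P_j$ and $j\le i$. Then $v\in I_{i-1}\setminus S_i$. Either $w\in J\setminus S_i$, which leaves at most $|J|/(32r)$ choices of $w$ for each $v$, or $j<i$ and $w\in S_i\setminus I_{i-1}$. By \eqref{eq:turan} and \eqref{eq:cross},
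\[
\frac{|J|^2}{16r}\le e(P)\le\frac{|J|^2}{32r}+\frac{4\Lambda s^2}t\;.
\]
Thus $t\le128r(16r/\theta)^2\Lambda$, a contradiction for large $C_1$.
\end{proof}

It remains to show that boundedly many scales suffice. Now let $t=\lceil5r^2\Lambda/\eta\rceil$. We build a set $R$, starting from the first $\lceil2t/\eta\rceil$ elements of $[k]$, or from all of $[k]$ if there are fewer. Put $s_0=0$. For $j=1,\dots,r+1$ we do the following.

If $R$ is a transversal of $\mathcal B$, stop. Otherwise choose $S_j\in\mathcal B$ disjoint from $R$ with $s_j=\max S_j$ least possible. Then $s_j>2t/\eta$, and the previous stage ensures that $s_j>2s_{j-1}/\eta$. Hence $S_j'=S_j\setminus[s_{j-1}]$ has at least $\eta s_j/2\ge t$ elements. Let $R_j$ consist of $t$ elements of $S_j'$ with the fewest neighbours in $R_1\cup\dots\cup R_{j-1}$. Add $R_j$ to $R$. Also add a transversal of all $S\in\mathcal B$ with $s_j\le\max S\le2s_j/\eta$. Claim~\ref{cl:scale} supplies one, with $\theta=\eta^2/2$ and $s=\min(k,\lfloor2s_j/\eta\rfloor)$.

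If we stop, then $|R|\le C_0\Lambda$ for a suitable $C_0$. Suppose instead that all $r+1$ stages are completed. For $i<j$ we have $R_i\subset S_i\setminus S_j$ and $S_j'\subset S_j\setminus S_i$. So $e(R_i,S_j')\le2\Lambda s_j$ by~\eqref{eq:cross}. By the choice of $R_j$,
\[
e(R_1\cup\dots\cup R_{j-1},R_j)\le t\cdot\frac{2r\Lambda s_j}{\eta s_j/2}=\frac{4r\Lambda t}\eta\;.
\]
Pick one random vertex from each of the disjoint sets $R_1,\dots,R_{r+1}$. The expected number of edges among them is at most $4r^2\Lambda/(\eta t)<1$. So $H$ has an independent set of size $r+1$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:tight} and~\ref{thm:host}}\label{sec:tight}
Both tails follow from one statement: deleting a few well-chosen elements from a spread set makes the second moment work.

\begin{proposition}\label{prop:prune}
There is $C=C(r,\gamma)$ with the following property. Let $L\ge1$, and let $K$ be an $e^L$-spread random $k$-set in an $(r,\gamma)$-model, where $k>CL$. Then there is a $1$-spread random $(k-\lfloor CL\rfloor)$-set $K'$ with $\Delta(K')\le e^{-L}$.
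\end{proposition}
\begin{proof}
List $K$ block by block as in Lemma~\ref{lem:order}, using a fixed order of $V$ inside each block. Let $U_s$ be the set of the first $s$ elements. For $v\in K$, let $j_v$ be the position of the last element of the block of $v$. Put
\[
\nu_s(S)=\Pr[S\subset U_s]\;,\qquad f_s(S)=\log\frac{\nu_s(S)}{\mu(S)}\;.
\]
Then $f_s(S)\le L$, and $f_s(S)$ is nondecreasing in $s$.

\begin{claim}\label{cl:super}
There is an event $\mathcal G$ of probability at least $\frac12$ on which, for all $s\in[k]$ and all $S,T\subset U_s$,
\[
f_s(S\cap T)+f_s(S\cup T)\ge f_s(S)+f_s(T)+\gamma e(S\setminus T,T\setminus S)-4s\;.
\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:super}]
We have $\sum_{S\supseteq I}\nu_s(S)\le2^s\nu_s(I)$ and $\sum_I\nu_s(I)=2^s$. Grouping by $I=S\cap T$, we get
\[
\Exp\Bigg[\sum_{S,T\subset U_s}\frac{\nu_s(S)\nu_s(T)}{\nu_s(S\cap T)\nu_s(S\cup T)}\Bigg]\le\sum_{S,T\subset V}\frac{\nu_s(S)\nu_s(T)}{\nu_s(S\cap T)}\le8^s\;.
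\]
Let $\mathcal G$ be the event that the sum inside the expectation is at most $24^s$ for every $s\in[k]$. It fails with probability at most $\sum_{s\ge1}3^{-s}=\frac12$. To finish, note that $24<e^4$ and
\[
\mu(S\cap T)\mu(S\cup T)\le\mu(S)\mu(T)e^{-\gamma e(S\setminus T,T\setminus S)}\;.\qedhere
\]
\end{proof}

Fix an outcome in $\mathcal G$. Call $S\subset K$ \emph{heavy} if for some $s\in[k]$,
\[
S\subset U_s\;,\qquad|S|\ge\eta s\;,\qquad f_s(S)>-10Ls\;.
\]
Identify $K$ with $[k]$ by the ordering. Every heavy set has $|S|\ge\eta\max S$. We check~\eqref{eq:cross}. Let $S_1,\dots,S_m\subset U_s$ be heavy, and let $s'=\min(k,\lfloor s/\eta\rfloor)$. The heaviness of each $S_i$ is witnessed by a number at most $s'$, so $f_{s'}(S_i)>-10Ls'$. Claim~\ref{cl:super}, applied to $I_{i-1}$ and $S_i$, gives
\[
\gamma e(I_{i-1}\setminus S_i,S_i\setminus I_{i-1})\le f_{s'}(I_i)-f_{s'}(I_{i-1})+15Ls'\;.
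\]
Sum over $i$ and use $f_{s'}(I_m)-f_{s'}(I_1)\le11Ls'$. We obtain~\eqref{eq:cross} with $\Lambda=15L/(\gamma\eta)$. By Lemma~\ref{lem:transversal}, the heavy sets have a transversal of size $O(L)$. Here and below, implicit constants depend only on $r$ and $\gamma$.

Choose an integer $j_0=O(L)$ such that
\[
j_0\ge8rL/\gamma\;,\qquad j\le e^{\gamma\eta j}\ \text{ for all }j>j_0\;,\qquad\sum_{j>j_0}e^{-\gamma\eta j}\le e^{-5L}\;.
\]
Delete from $K$ the transversal and the first $j_0$ elements. For large $C$, at most $\lfloor CL\rfloor$ elements have been deleted. Delete further elements until exactly $\lfloor CL\rfloor$ are gone. This defines $K'$ on $\mathcal G$. We show that $K'$, conditioned on $\mathcal G$, is as required.

Let $S\subset K'$ be nonempty. Let $s$ be the largest number, among $0$ and the positions at which blocks end, such that $|S\cap U_s|\ge\eta s$. Put $S_0=S\cap U_s$ and $S_1=S\setminus U_s$. Define the \emph{profile} of $S$ and its weight by
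\[
\tau=\big(s,S_0,(j_v)_{v\in S_1}\big)\;,\qquad\varphi(\tau)=e^{-5Ls}\prod_{v\in S_1}e^{-\gamma\eta j_v}\;.
\]
For a fixed set $S\subset V$, let $P_\tau(S)$ be the probability that $\mathcal G$ holds, $S\subset K'$, and $S$ has profile $\tau$.

\begin{claim}\label{cl:profile}
We have $P_\tau(S)\le\mu(S)\varphi(\tau)^2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:profile}]
We may assume that the event occurs in some outcome. There $K'$ contains no heavy set, so
\begin{equation}\label{eq:S0}
\nu_s(S_0)\le e^{-10Ls}\mu(S_0)\;.
\end{equation}
This is trivially true when $s=0$. In the same outcome each $v\in S_1$ has $j_v>j_0$, and $|S\cap U_{j_v}|<\eta j_v$ by the maximality of $s$. Charging each edge to its later end gives
\begin{equation}\label{eq:S1}
e(S)-e(S_0)\le\eta\sum_{v\in S_1}j_v\;.
\end{equation}
Both inequalities concern only $S$ and $\tau$.

Group $S_1$ into sets $T_1,T_2,\dots$ according to the values $j^{(1)}<j^{(2)}<\dots$ of $j_v$. The event requires that $S_0\subset U_s$, that $s=0$ or a block ends at $s$, and that each $T_a$ lies in a block ending at $j^{(a)}$. Fix the starting positions of the latter blocks. There are at most $\prod_{v\in S_1}j_v$ ways to do so.

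Now reveal the blocks one at a time. When we reach the block that should contain $T_a$, either the event has already failed, or the revealed set contains $S_0\cup T_1\cup\dots\cup T_{a-1}$. By Lemma~\ref{lem:order} and the monotonicity of $\mu_0$, this block meets its requirement with conditional probability at most
\[
\mu_0(T_a\mid S_0\cup T_1\cup\dots\cup T_{a-1})\,e^{-4\gamma\eta j^{(a)}|T_a|}\;.
\]
Multiplying, we get
\[
P_\tau(S)\le\nu_s(S_0)\,\frac{\mu(S)}{\mu(S_0)}\,e^{\gamma(e(S)-e(S_0))}\prod_{v\in S_1}j_ve^{-4\gamma\eta j_v}\;.
\]
Now use \eqref{eq:S0}, \eqref{eq:S1} and $j_v\le e^{\gamma\eta j_v}$.
\end{proof}

We need two bounds on sums of weights. For a fixed nonempty set $S$, summing over its possible profiles gives
\begin{equation}\label{eq:w1}
\sum_\tau\varphi(\tau)\le\sum_{S_0\subset S}\Big(\sum_{s\ge|S_0|}e^{-5Ls}\Big)e^{-5L|S\setminus S_0|}\le2(2e^{-5L})^{|S|}\le4e^{-5L}\;.
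\end{equation}
For a fixed outcome in $\mathcal G$, let $\tau(S)$ be the profile of $S\subset K'$. Since $j_v$ is at least the position of $v$,
\begin{equation}\label{eq:w2}
\sum_{\emptyset\ne S\subset K'}\varphi(\tau(S))\le\sum_{s\ge0}2^se^{-5Ls}\prod_{j>j_0}(1+e^{-\gamma\eta j})\le3\;.
\end{equation}

Let $\rho(S)=\Pr[S\subset K'\mid\mathcal G]\le2\sum_\tau P_\tau(S)$. Since $\varphi\le1$, Claim~\ref{cl:profile} and~\eqref{eq:w1} give $\rho(S)\le8e^{-5L}\mu(S)\le\mu(S)$. So $K'$ is $1$-spread. By the Cauchy--Schwarz inequality and the same two estimates,
\[
\rho(S)^2\le4\Big(\sum_\tau\frac{P_\tau(S)}{\varphi(\tau)}\Big)\Big(\sum_\tau P_\tau(S)\varphi(\tau)\Big)\le16e^{-5L}\mu(S)\sum_\tau P_\tau(S)\varphi(\tau)\;.
\]
Divide by $\mu(S)$ and sum over nonempty $S$. By~\eqref{eq:w2}, $\Delta(K')\le48e^{-5L}\le e^{-L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
By~\eqref{eq:gap}, every $N$-model is an $(r,\gamma)$-model with $\gamma=\beta/\binom{r+1}2$. Take $C$ from Proposition~\ref{prop:prune}. Write $k_1=k_1(n,W)$ and $\omega=\omega(\RG(n,W))$.

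For the lower tail we may assume that $k_1>CL$. By Lemma~\ref{lem:transfer}(i), for large $N$ there is a $2$-spread, and hence $e^L$-spread, random $k_1$-set. Proposition~\ref{prop:prune} and Lemma~\ref{lem:moments}(ii) give $\Pr[\omega(\RG(n,W_N))<k_1-CL]\le e^{-L}$. Let $N\to\infty$.

For the upper tail, let $k=k_1+\lfloor CL\rfloor+1$ and suppose that $\Pr[\omega\ge k]>e^{-L}$. By \eqref{eq:TV} and Lemma~\ref{lem:moments}(i), for large $N$ there is an $e^L$-spread random $k$-set. Proposition~\ref{prop:prune} turns it into a $1$-spread random $(k_1+1)$-set. By Lemma~\ref{lem:transfer}(ii), $k_1+1$ is $(n,1)$-admissible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:host}]
The graph $G$ comes from a $(1,1-p)$-model with $N=1$. Let $k_1$ be the largest $k$ for which this model has a $1$-spread random $k$-set. Exactly as above, Proposition~\ref{prop:prune} and Lemma~\ref{lem:moments} give $\Pr[|\omega(G)-k_1|>CL]\le2e^{-L}$ for all $L\ge1$, where $C=C(p)$. This bounds the variance.
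\end{proof}

\section{Concluding remarks}
\subsection{Individual graphons}
Theorem~\ref{thm:main} is sharp for every value of $r(W)$, but a particular graphon may need fewer than $r(W)+1$ values. It would be interesting to describe all subsequential limit laws under the hypotheses of that theorem. We also made no attempt to optimize the dependence of the constant in Theorem~\ref{thm:host} on $p$.

\subsection{Other regimes}
We give no formula for the clique number when $r(W)=\infty$. This case includes the graphons with polynomially large cliques studied in~\cite{McK}. The question from \cite[Section~9.2]{DHM} on independent sets in $\RG(n,p_nW)$ with $p_n\to0$ is not treated either. It corresponds to $\gamma\to0$ in Proposition~\ref{prop:prune}.

\begin{thebibliography}{99}
\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.}, 194:795--815, 2021.
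\bibitem{AGG} R.~Arratia, L.~Goldstein, and L.~Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.}, 17:9--25, 1989.
\bibitem{BCH} K.~Bogerd, R.~M. Castro, and R.~van der Hofstad. Cliques in rank-1 random graphs: the role of inhomogeneity. \emph{Bernoulli}, 26:253--285, 2020.
\bibitem{BE} B.~Bollob\'as and P.~Erd\H os. Cliques in random graphs. \emph{Math. Proc. Cambridge Philos. Soc.}, 80:419--427, 1976.
\bibitem{Car} G.~Carenini. Ranked spreadness and sample-based testing. ECCC Report TR26-161, 2026.
\bibitem{DHM} M.~Dole\v zal, J.~Hladk\'y, and A.~M\'ath\'e. Cliques in dense inhomogeneous random graphs. \emph{Random Structures Algorithms}, 51:275--314, 2017. arXiv:1510.02335.
\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.}, 194:475--495, 2021.
\bibitem{GPW} M.~G\"o\"os, T.~Pitassi, and T.~Watson. Query-to-communication lifting for BPP. In \emph{Proceedings of FOCS}, 2017.
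\bibitem{GM} G.~R. Grimmett and C.~J.~H. McDiarmid. On colouring random graphs. \emph{Math. Proc. Cambridge Philos. Soc.}, 77:313--324, 1975.
\bibitem{IK} M.~Isaev and M.~Kang. On the chromatic number in the stochastic block model. \emph{Electron. J. Combin.}, 30(2):P2.56, 2023.
\bibitem{KLOS} D.~K\"uhn, A.~Lo, D.~Osthus, and K.~Staden. The robust component structure of dense regular graphs and applications. \emph{Proc. Lond. Math. Soc.}, 110:19--56, 2015.
\bibitem{KZ} A.~Kupavskii and D.~Zakharov. Spread approximations for forbidden intersections problems. \emph{Adv. Math.}, 445, 2024.
\bibitem{LS} L.~Lov\'asz and B.~Szegedy. Limits of dense graph sequences. \emph{J. Combin. Theory Ser. B}, 96:933--957, 2006.
\bibitem{MPST} A.~Martinsson, K.~Panagiotou, P.~Su, and M.~Truji\'c. The chromatic number of dense random block graphs. arXiv:2007.07700.
\bibitem{Mat} D.~W. Matula. The largest clique size in a random graph. Technical report, Southern Methodist University, 1976.
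\bibitem{McK} G.~McKinley. Super-logarithmic cliques in dense inhomogeneous random graphs. arXiv:1903.01495.
\bibitem{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik. A second moment proof of the spread lemma. arXiv:2209.11347.
\bibitem{Tal} M.~Talagrand. Are many small sets explicitly small? In \emph{Proceedings of STOC}, 2010.
\end{thebibliography}
\end{document}
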